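\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Kk}{{\mathbb K}}
\newcommand{\eps}{{\bm\varepsilon}}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Higher Auslander Nakayama Algebras via Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

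\begin{abstract}
We give a short, self-contained proof of Sen's theorems on Nakayama algebras which are higher Auslander algebras: the unique reversal of the syzygy filtration, and the list of possible global dimensions in each rank. We show that all these algebras, linear or cyclic, are given by one formula. The vertices are the lattice points between a periodic staircase and a translate of it. Reversing the syzygy filtration widens this strip, and the global dimensions are found by counting its points. The count also gives all triples (rank, global dimension, defect) which occur for cyclic algebras.
\end{abstract}

\maketitle

\section{Introduction}

Higher Auslander algebras go back to O. Iyama \cite{iyama}. We use this name for a finite dimensional algebra $\Lambda$ over a field $\Kk$ such that $\gldim\Lambda=\domdim\Lambda=k$ for some integer $k\geq 1$. For a quiver $Q$, Madsen, Marczinzik and Zaimi \cite{mmz} consider the \emph{spectrum} $\zeta(Q)$, the set of all $k$ which arise in this way from algebras $\Kk Q/I$ with $I$ admissible. They ask the following.

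\begin{problem}\label{problem}
Determine $\zeta(Q_n)$, where $Q_n$ is the oriented cycle with $n$ vertices.
\end{problem}

E. Sen \cite{sen20} solved this problem and proved an accompanying conjecture from \cite{mmz}. His results are the next three theorems, and our aim is a simpler proof of them. The \emph{rank} of an algebra is its number of simple modules.

\begin{theorem}\label{thmspectrum}
The spectrum of the oriented cycle is
\begin{enumerate}[label=\roman*)]
\item $\zeta(Q_n)=\{2,\ldots,2n-2\}\setminus\{2,n-1\}$ for odd $n$,
\item $\zeta(Q_n)=\{2,\ldots,2n-2\}\setminus\{n-1\}$ for even $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmconj}
Whenever $2\leq k\leq 2n-2$, some connected Nakayama algebra of rank $n$ is a higher Auslander algebra of global dimension $k$.
\end{theorem}

The third result concerns the syzygy filtered algebra $\eps(\Lambda)$, which is recalled in \ref{sectionprelim}. The \emph{defect} $\defect\Lambda$ counts the indecomposable injective modules which are not projective. A \emph{Nakayama cycle} is a product of connected linear Nakayama algebras, its \emph{blocks}, arranged in a cyclic order.

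\begin{theorem}\label{thmreverse}
Let $\Lambda$ be a cyclic Nakayama algebra, or a Nakayama cycle without simple blocks. Suppose that $\Lambda$ is higher Auslander of global dimension $k$.
\begin{enumerate}[label=\roman*)]
\item If $\Lambda$ is cyclic and $k\geq3$, then $\eps(\Lambda)$ is higher Auslander of global dimension $k-2$, it has no simple block, and $\defect\eps(\Lambda)=\defect\Lambda$.
\item There is a unique higher Auslander Nakayama algebra $\Lambda'$ of global dimension $k+2$ with $\eps(\Lambda')\cong\Lambda$. It is cyclic, of rank $\rank\Lambda+\defect\Lambda$.
\end{enumerate}
Moreover, for each $n\geq 1$ there is a unique cyclic higher Auslander Nakayama algebra $\Lambda'$ of global dimension $2$ with $\eps(\Lambda')\cong\Kk^n$, and its rank is $2n$.
\end{theorem}

This comprises Theorems (A), (B) and (C) of \cite{sen20}. The last sentence is the semisimple case, which is included there by giving $\Kk^n$ the defect $n$.

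Our main tool is a formula for all the algebras in question. A Nakayama algebra is determined by its vertices, unrolled to an ordered set $X\cong\Zz$, the period shift $\sigma$, and the map $f\colon X\to X$ which moves $x$ forward by the length of the projective module $P_x$.

\begin{definition}\label{defstair}
Let $m,d\geq1$. A \emph{staircase of type} $(m,d)$ is a nondecreasing map $\lambda\colon\Zz\to\Zz$ with $\lambda(c+m)=\lambda(c)+d$. Its \emph{steps} are the numbers $\mu_c=\lambda(c+1)-\lambda(c)$. For $j\geq0$ put
\[
X_j=\{(c,u)\in\Zz^2\mid \lambda(c)\leq u\leq\lambda(c+j)\}.
\]
Let $k\geq1$, and \emph{if $k$ is even, assume that all steps are $0$ or $1$}. The algebra $\Lambda(\lambda,k)$ is given by $X=X_{\lceil k/2\rceil}$ and
\[
f(c,u)=\bigl(c+1,\ \max\{u,\lambda(c+1)\}\bigr),\qquad \sigma(c,u)=(c+m,u+d).
\]
Here $X$ is ordered column by column from left to right. Each column is read upwards if $k$ is odd, and downwards if $k$ is even.
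\end{definition}

\begin{customthm}{(A)}\label{thmstair}
The higher Auslander Nakayama algebras of global dimension $k$, Nakayama cycles included, are exactly the algebras $\Lambda(\lambda,k)$. The isomorphism class of $\Lambda(\lambda,k)$ corresponds to the word $(\mu_1,\ldots,\mu_m)$ up to rotation.
\end{customthm}

Theorem \ref{thmreverse} now amounts to changing $k$ by $2$ while keeping $\lambda$. For the spectrum, the staircases $\lambda(c)=\lfloor cd/m\rfloor$ supply all the examples we need, and we obtain a sharper statement.

\begin{customthm}{(B)}\label{thmtriples}
Let $n,k,d\geq1$, and write $k=2q+\delta$ with $\delta\in\{0,1\}$. A cyclic higher Auslander Nakayama algebra of rank $n$, global dimension $k$ and defect $d$ exists if and only if
\[
(q+1)d+\delta\ \leq\ n\ \leq\ kd .
\]
\end{customthm}

In \cite{sen20} the algebra $\Lambda'$ is built module by module, once for cyclic and once for linear $\Lambda$. The spectrum is then assembled from several families and their coverings, with separate arguments for small $k$. The reversal of $\eps$ was extended to arbitrary Nakayama algebras by Sen, Todorov and Zhu \cite{stz}. The work closest to ours is that of D. Shen \cite{shen}, who defines $\eps$ for all Nakayama cycles and characterizes the minimal Auslander--Gorenstein Nakayama algebras by the shape and colouring of Ringel's resolution quiver \cite{rin13}. The graph of our map $f$, a line with paths of equal length attached, has the shape he found. For even $k$, the order within a column corresponds to a monotonicity theorem of Han, Shen and Zhou \cite{hsz}. The algebras of defect one are treated in \cite{mmz}, and the concave linear ones in \cite{rin22}.

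Our reduction step, Lemma \ref{lemmareduction}, is known, and we give it a direct proof. What we add is the staircase model and its use. To our knowledge Theorems \ref{thmstair} and \ref{thmtriples} have not been stated before. The proofs use only the textbook description of modules over Nakayama algebras and the left-right symmetry of dominant dimension.

The notation is fixed in \ref{sectionprelim}. Section \ref{sectionstair} proves Theorems \ref{thmstair} and \ref{thmreverse}, and Section \ref{sectiongldim} proves Theorems \ref{thmtriples}, \ref{thmspectrum} and \ref{thmconj}.

\subsection{Preliminaries on Syzygy Filtration}\label{sectionprelim}

By a Nakayama algebra of rank $n$ we mean a finite dimensional quotient of $\Kk Q_n$ by an ideal generated by paths of positive length. The number $s$ of arrows in the ideal equals the number of simple projective modules. The case $s=0$ gives the \emph{cyclic} algebras, that is, all admissible quotients of $\Kk Q_n$. For $s\geq1$ we get a Nakayama cycle with $s$ blocks. Isomorphisms must preserve the cyclic order of the vertices, which is automatic for $s\leq1$.

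Index the vertices periodically by $\Zz$, and let $f(x)=x+\ell(P_x)$ be Gustafson's function \cite{gus}, where $\ell$ denotes length. It determines the algebra. The functions which occur are exactly the nondecreasing ones with $f(x)>x$ and $f(x+n)=f(x)+n$; see \cite[IV.2]{ars}. We allow any ordered set $X\cong\Zz$ in place of $\Zz$ and write $\Lambda=(X,f)$. The shift by $n$ places is $\sigma$, and the neighbours of $x$ are $x^-<x<x^+$.

For $a\leq b\leq f(a)$, let $[a,b)$ be the quotient of $P_a$ with composition factors $S_x$, $a\leq x<b$. Every indecomposable module has this form, and $P_a=[a,f(a))$. If $a<b<f(a)$, then
\begin{equation}\label{eqsyzygy}
\Omega[a,b)=[b,f(a)),\qquad \Omega^2[a,b)=[f(a),f(b)).
\end{equation}
A nonzero module $[a,b)$ is injective when it cannot be lengthened at the top, that is, when $f(a^-)<b$. In particular,
\begin{equation}\label{eqprojinj}
P_a\text{ is injective}\iff a\text{ is the first point of its fibre under }f.
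\end{equation}
The indecomposable injectives are therefore the modules $J_b=[a,b)$, where $a$ is the least point with $f(a)\geq b$. The projective cover $P_a$ of $J_b$ is injective.

Put $B=f(X)$ and call the points of $X\setminus B$ \emph{leaves}. Then $J_b$ is non-projective exactly when $b$ is a leaf, so $\defect\Lambda$ is the number of leaves modulo $\sigma$. For a leaf $b$, let $\bar b$ be the next point of $B$ after $b$. By \eqref{eqsyzygy},
\begin{equation}\label{eqinj}
\Omega J_b=[b,\bar b),\qquad \Omega^2J_b=[\bar b,f(b)).
\end{equation}

An algebra and its opposite have the same dominant dimension \cite{mul}. Hence $\domdim\Lambda\geq r$ means that, for every leaf $b$, the first $r$ terms of the minimal projective resolution of $J_b$ are injective. Thus $\domdim\Lambda\geq 1$ always holds, and
\begin{equation}\label{eqdomtwo}
\domdim\Lambda\geq2\iff f(b^-)<f(b)\text{ for every leaf }b.
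\end{equation}
If there is a leaf, then $\domdim\Lambda\leq\gldim\Lambda$, because a finite minimal projective resolution of a non-projective module cannot end in an injective term.

For cyclic $\Lambda$, Sen \cite{sen19} defines $\eps(\Lambda)$ as the endomorphism algebra of the sum of the projective covers of the simple modules $\tau S$, where $S$ runs through the socles of the indecomposable projectives. The socle of $P_a$ is $S_{f(a)^-}$, and its Auslander--Reiten translate is $S_{f(a)}$. So $\eps(\Lambda)=e\Lambda e$, where $e$ is the sum of the vertices in $B$ modulo $\sigma$. This algebra has as a basis the paths from $y$ to $y'$ with $y,y'\in B$ and $y\leq y'<f(y)$, taken modulo $\sigma$. In other words,
\begin{equation}\label{eqeps}
\eps(\Lambda)=(B,f|_B);
\end{equation}
compare \cite[Appendix B]{rin21}. Following \cite{shen}, we use \eqref{eqeps} for every Nakayama algebra. Passing to a covering only replaces $\sigma$ by a power, so \eqref{eqeps} also shows that $\eps$ commutes with coverings, which is Theorem (D) of \cite{sen20}.

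\section{Proofs of Theorems \ref{thmstair} and \ref{thmreverse}}\label{sectionstair}

\subsection{Dimensions under the $\varepsilon$-construction}

Call $\Lambda=(X,f)$ \emph{tight} if every leaf is the only point of its fibre. Part i) of the next lemma is due to Sen \cite{sen19}. Parts ii) and iii) are essentially in \cite{stz}, and the description by fibres is from \cite{shen}.

\begin{lemma}\label{lemmareduction}
Let $\Lambda$ be a Nakayama algebra.
\begin{enumerate}[label=\roman*)]
\item For $r\geq0$, we have $\gldim\Lambda\leq r+2$ if and only if $\gldim\eps(\Lambda)\leq r$.
\item $\Lambda$ is tight if and only if $\domdim\Lambda\geq3$. In that case $\domdim\Lambda=\domdim\eps(\Lambda)+2$.
\item A tight algebra $\Lambda$ is determined by $\eps(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) An interval $[a,b)$ with $a,b\in B$ denotes both a $\Lambda$-module and an $\eps(\Lambda)$-module. By \eqref{eqsyzygy}, the two minimal projective resolutions have the same length and the same tops $a,b,f(a),f(b),\ldots$. Every nonzero second syzygy of an indecomposable $\Lambda$-module is such an interval. Conversely, a non-projective one is $[f(a'),f(b'))$ with $f(a')<f(b')<f(f(a'))$. This forces $a'<b'<f(a')$, so the interval is $\Omega^2[a',b')$. The claim follows.

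ii) Let $b$ be a leaf. The resolution of $J_b$ begins with an injective term, followed by $P_b$. If $P_b$ is injective it cannot be the last term, and by \eqref{eqinj} the next one is $P_{\bar b}$. So $\domdim\Lambda\geq3$ means that $P_b$ and $P_{\bar b}$ are injective for all leaves $b$. As $b$ runs through the leaves, the points $b,\bar b$ form the same set as the points $b,b^+$. By \eqref{eqprojinj} the condition thus reads $f(b^-)<f(b)<f(b^+)$ for all leaves $b$, which is tightness.

Now let $\Lambda$ be tight. Then $f$ maps the leaves of $\Lambda$ bijectively onto $B\setminus f(B)$, the set of leaves of $\eps(\Lambda)$. For a leaf $b$, the least $y\in B$ with $f(y)\geq f(b)$ is $\bar b$. Hence $\Omega^2J_b=[\bar b,f(b))$, read over $\eps(\Lambda)$, is the injective module $J_{f(b)}$. Finally, a fibre which meets $B$ lies in $B$. So by \eqref{eqprojinj}, for $y\in B$ the module $P_y$ is injective over $\Lambda$ exactly when it is injective over $\eps(\Lambda)$. Comparing the resolutions of $J_b$ and $J_{f(b)}$ gives the formula.

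iii) By the bijection just noted, $X$ consists of $B$ and one further point $y^*$ for each $y\in B\setminus f(B)$, with $f(y^*)=y$ and $\sigma(y^*)=(\sigma y)^*$. The order is forced as well. Points with different images compare as their images do, and distinct points with the same image both lie in $B$.
\end{proof}

\subsection{Staircase algebras}

Let $\lambda$ be a staircase of type $(m,d)$. The steps in one period add up to $d$, so
\begin{equation}\label{eqsum}
\sum_{c=1}^{m}\bigl(\lambda(c+r)-\lambda(c)\bigr)=rd\qquad\text{for all }r\geq0 .
\end{equation}
Hence $X_j$ has $m+jd$ points modulo $\sigma$.

Let $j=\lceil k/2\rceil$. The map $f$ of Definition \ref{defstair} commutes with $\sigma$ and sends each column of $X_j$ monotonically into the next one. So $\Lambda(\lambda,k)$ is a Nakayama algebra. The image of column $c$ consists of the points $(c+1,u)$ with $\lambda(c+1)\leq u\leq\lambda(c+j)$, which says that $f(X_j)=X_{j-1}$. Therefore
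\begin{equation}\label{eqrank}
\rank\Lambda(\lambda,k)=m+\lceil k/2\rceil d,\qquad \defect\Lambda(\lambda,k)=d,
\end{equation}
and
\begin{equation}\label{eqshrink}
\eps(\Lambda(\lambda,k))=\Lambda(\lambda,k-2)\qquad\text{for }k\geq3 .
\end{equation}
For $k\geq3$ the algebra $\Lambda(\lambda,k)$ is also tight. Indeed, a leaf $(c,u)$ has $u>\lambda(c+j-1)\geq\lambda(c+1)$, so it is the only preimage of $(c+1,u)$.

\begin{proof}[Proof of Theorem \ref{thmstair}]
We use induction on $k$. For $k\leq 2$, column $c$ has $\mu_c+1$ points, and $f$ sends all of them to $(c+1,\lambda(c+1))$. This is the first point of the next column if $k=1$, and the last point if $k=2$.

Let $k=1$. The columns are then the blocks of $\Lambda(\lambda,1)$, and they are path algebras of linearly oriented quivers $\Aa_{\mu_c+1}$. So the $\Lambda(\lambda,1)$ are exactly the hereditary Nakayama algebras which are not semisimple. They satisfy $1\leq\domdim\leq\gldim=1$.

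Let $k=2$. The algebra $\eps(\Lambda(\lambda,2))$ is semisimple, and every leaf is the first point of its column. Lemma \ref{lemmareduction} i) and \eqref{eqdomtwo} give $\gldim\leq2\leq\domdim$, with equality because there is a leaf.

Conversely, let $\Lambda$ be higher Auslander of global dimension $2$, and list $B$ as $\cdots<y_0<y_1<\cdots$. As $\eps(\Lambda)$ is semisimple, $f(y_c)=y_{c+1}$. By \eqref{eqdomtwo}, a leaf $b$ between $y_{c-1}$ and $y_c$ satisfies
\[
y_c\leq f(b^-)<f(b)\leq y_{c+1}.
\]
So $f(b)=y_{c+1}$ and $f(b^-)=y_c$, and the number $\mu_c$ of such leaves is $0$ or $1$. Not all $\mu_c$ vanish, since $\Lambda$ is not semisimple. Thus $\Lambda\cong\Lambda(\lambda,2)$ for a staircase $\lambda$ with steps $\mu_c$.

Let $k\geq3$. By Lemma \ref{lemmareduction} i) and ii), $\Lambda$ is higher Auslander of global dimension $k$ if and only if it is tight and $\eps(\Lambda)$ is higher Auslander of global dimension $k-2$. By induction, the last condition says that $\eps(\Lambda)\cong\Lambda(\lambda,k-2)$ for some $\lambda$. By \eqref{eqshrink} and Lemma \ref{lemmareduction} iii), there is exactly one tight algebra with this property, namely $\Lambda(\lambda,k)$.

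Finally, iterating $\eps$ recovers $\Lambda(\lambda,1)$ or $\Lambda(\lambda,2)$ from $\Lambda(\lambda,k)$, and there the fibres of $f$ have sizes $\mu_c+1$. So the algebra determines $(\mu_1,\ldots,\mu_m)$ up to rotation. Conversely, this cyclic word determines the strip up to translation.
\end{proof}

\subsection{Cyclic and linear algebras}

\begin{lemma}\label{lemmacyclic}
Let $q=\lfloor k/2\rfloor$.
\begin{enumerate}[label=\roman*)]
\item The number of simple projective $\Lambda(\lambda,k)$-modules is the number of $c$ modulo $m$ with $\lambda(c+q)=\lambda(c)$.
\item $\Lambda(\lambda,k)$ has no simple block if and only if $\Lambda(\lambda,k+2)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The module $P_x$ is simple when $f(x)=x^+$. This means that $x$ is the last point of some column $c-1$ and $f(x)$ is the first point of column $c$. If $x$ is the last point of column $c-1$, we have
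\[
\begin{array}{l|c|c}
 & f(x) & \text{first point of column }c\\ \hline
k\text{ odd} & (c,\lambda(c+q)) & (c,\lambda(c))\\
k\text{ even} & (c,\lambda(c)) & (c,\lambda(c+q))
\end{array}
\]
In both cases the condition is $\lambda(c+q)=\lambda(c)$.

ii) A point $x$ of column $c$ is a simple block when $P_{x^-}$ and $P_x$ are both simple. By the proof of i), this means that column $c$ is a single point, $\lambda(c+q)=\lambda(c)$, and $\lambda(c+1+q)=\lambda(c+1)$. Since $1\leq\lceil k/2\rceil\leq q+1$, these conditions together are equivalent to $\lambda(c+q+1)=\lambda(c)$. Now apply i) to $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreverse}]
Write $\Lambda=\Lambda(\lambda,k)$ by Theorem \ref{thmstair}. In i) we have $\eps(\Lambda)=\Lambda(\lambda,k-2)$, and in ii) we take $\Lambda'=\Lambda(\lambda,k+2)$. The assertions follow from Theorem \ref{thmstair}, \eqref{eqrank}, \eqref{eqshrink} and Lemma \ref{lemmacyclic} ii). Uniqueness follows from Lemma \ref{lemmareduction} ii) and iii).

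For the last sentence, note that $\eps(\Lambda(\lambda,2))\cong\Kk^m$. By Lemma \ref{lemmacyclic} i), $\Lambda(\lambda,2)$ is cyclic exactly when all steps equal $1$, and then its rank is $2m$.
\end{proof}

\begin{example}
Take $(m,d)=(3,2)$, $\lambda(c)=\lfloor 2c/3\rfloor$ and $k=4$. The first columns of $X_2$, with their points numbered in order, are
\[
\begin{array}{c|cccc}
u=3 &   &   &   & 8\\
u=2 &   & 3 & 6 & 9\\
u=1 & 1 & 4 & 7 &  \\
u=0 & 2 & 5 &   &  \\ \hline
c   & 0 & 1 & 2 & 3
\end{array}
\]
The map $f$ moves a point one place to the right, and up if it would otherwise leave the strip. It sends $1,\ldots,7$ to $4,5,6,7,7,9,9$, so the Kupisch series is $(3,3,3,3,2,3,2)$. Deleting the leaves $1$ and $3$ gives $\Lambda(\lambda,2)$, with Kupisch series $(2,3,2,2,1)$. Reading the columns of $X_2$ upwards instead gives $\Lambda(\lambda,3)$, with Kupisch series $(2,2,3,2,2,2,1)$.
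\end{example}

\section{Global Dimension}\label{sectiongldim}

Throughout this section $k=2q+\delta$ with $\delta\in\{0,1\}$. We use the classical balanced staircase $\lambda_{m,d}(c)=\lfloor cd/m\rfloor$, which has type $(m,d)$ and satisfies
\begin{equation}\label{eqbalanced}
\lfloor rd/m\rfloor\ \leq\ \lambda_{m,d}(c+r)-\lambda_{m,d}(c)\ \leq\ \lceil rd/m\rceil .
\end{equation}

\subsection{Algebras of given rank and defect}

\begin{proof}[Proof of Theorem \ref{thmtriples}]
Put $m=n-(q+\delta)d$. By Theorem \ref{thmstair}, \eqref{eqrank} and Lemma \ref{lemmacyclic} i), the algebra exists if and only if there is a staircase of type $(m,d)$ with $\lambda(c+q)-\lambda(c)\geq1$ for all $c$, and with all steps at most $1$ if $k$ is even. By \eqref{eqsum}, this requires
\[
1\leq m\leq qd\quad\text{if $k$ is odd},\qquad d\leq m\leq qd\quad\text{if $k$ is even}.
\]
Conversely, if these inequalities hold, then $\lambda_{m,d}$ is such a staircase by \eqref{eqbalanced}. Adding $(q+\delta)d$ turns them into $(q+1)d+\delta\leq n\leq kd$.
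\end{proof}

\subsection{Proofs of Theorems \ref{thmspectrum} and \ref{thmconj}}

\begin{proof}[Proof of Theorem \ref{thmspectrum}]
Put $a_d=(q+1)d+\delta$. By Theorem \ref{thmtriples}, $k\in\zeta(Q_n)$ if and only if $a_d\leq n\leq kd$ for some $d\geq1$. For $k=1$ this is impossible, and for $k=2$ it says that $n$ is even.

Let $k\geq3$. The case $d=1$ gives exactly $n\leq k\leq 2n-2$. Every $d\geq2$ requires $n\geq a_2=k+2$. Conversely, suppose that $n\geq k+2$, and take $d=\lceil n/k\rceil\geq2$, so that $n\leq kd$. If $d=2$, then $a_d\leq n$ by assumption. If $d\geq3$, we use $a_3\leq 2k+1$, which is the inequality $q+\delta\geq2$, to get
\[
a_d=a_3+(d-3)(q+1)\leq 2k+1+(d-3)k=(d-1)k+1\leq n .
\]
Hence an integer $k\geq3$ lies in $\zeta(Q_n)$ if and only if $k\leq 2n-2$ and $k\neq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconj}]
Theorem \ref{thmspectrum} leaves the pairs with $n=k+1$ and those with $k=2$ and $n$ odd. In both cases $n=kd+1$ for some $d\geq1$. Put $m=qd+1$ and $\lambda=\lambda_{m,d}$. The steps of $\lambda$ are at most $1$, since $d\leq m$. So $\Lambda(\lambda,k)$ is defined, and it is higher Auslander of global dimension $k$ and rank $m+(q+\delta)d=n$. By \eqref{eqbalanced} and \eqref{eqsum}, the $m$ differences $\lambda(c+q)-\lambda(c)$ in one period are $0$ or $1$ and add up to $m-1$. Exactly one of them vanishes, so $\Lambda(\lambda,k)$ is a connected linear algebra by Lemma \ref{lemmacyclic} i).
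\end{proof}

\end{document}
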